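\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}

\title{Closed-form estimates for the spectrum and free energy of global-range interacting bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattice bosons with a global-range interaction admit a Bethe Ansatz solution, but the energies are given implicitly through as many coupled equations as there are particles. Here an explicit formula for the free energy is proved for every balanced bipartite lattice, coupling, temperature and particle number $N$. Its error is at most ten times the norm of the hopping matrix, plus a thermal term of order $\ln N$. On the $L\times L$ square lattice with repulsive coupling, each individual level with energy density inside the band is shown to be a Mathieu function of the corresponding free level, up to $O(\ln L)$. The results persist in the presence of defects. At strong repulsion there is a thermal phase transition when $N$ is even, and none when $N$ is odd.
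\end{abstract}

\section{Introduction}

A Bethe Ansatz replaces the diagonalisation of a Hamiltonian by a system of algebraic equations. For the classic one-dimensional models these equations can be analysed at large size, as in the thermodynamics of the Bose gas \cite{yy69}. A two-dimensional example was recently given by Links \cite{l25}, who solved a model of bosons on the square lattice with the global-range interaction used to describe atoms in an optical cavity \cite{landig}. The solution builds on \cite{l17,l21}. Conserved operators are constructed in \cite{illw25}, and related networks are solved in \cite{bil26}.

The solution in \cite{l25} is implicit. For $N$ particles there are $N$ coupled equations for each choice of a set of quantum numbers. Explicit energies were extracted for one state with $N=2$ and one with $N=3$, and these displayed an even--odd effect. It was also found that a single defect can prevent the coefficients of the equations from being expressed in radicals.

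Several methods bear on large $N$. For attractive coupling of order $1/N$, the limiting free energy of such models follows from mean-field theory \cite{b66,psz13,rhz23}. For repulsive coupling, the two-site case is commonly replaced by a quantum pendulum, governed by the Mathieu equation \cite{ads01,leg01}. On a lattice, the corresponding device of a rotor that renormalises the hopping is the slave-rotor approximation \cite{fg04}. The formulae below have the shapes suggested by these approaches. What is added is a proof that they hold at finite size, with an error of optimal order that is independent of both the coupling and the lattice, and an extension to individual energy levels.

The model and the free energy formula (Theorem \ref{t1}) are given in Sect.~2, and the proof in Sect.~3. Sect.~4 treats square lattices, giving the formula for the energy levels (Theorem \ref{t2}) and the thermodynamic form of the even--odd effect (Theorem \ref{t3}). Defects are considered in Sect.~5. Two inequalities needed for odd $N$ are derived in the Appendix.

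\section{Integrable model with global-range interaction}

Let $a_j,b_j$, $j=1,\dots,m$, be canonical boson operators for the two sublattices, with total number operators $\hat N_a,\hat N_b$. For any complex $m\times m$ matrix $B$ and real $U$, set
\begin{align}
H=UD^2+\sum_{j,k=1}^m\big(B_{jk}a_j^\dagger b_k+\overline{B}_{jk}b_k^\dagger a_j\big),\qquad D=\hat N_a-\hat N_b. \label{ham}
\end{align}
The model of \cite{l25} has $B$ real and symmetric. Let $\varepsilon_1\geq\dots\geq\varepsilon_m\geq0$ be the singular values of $B$. The singular value decomposition provides new modes $c_j,d_j$, with spin operators $S_j^+=c_j^\dagger d_j$ and $2S^z_j=c_j^\dagger c_j-d_j^\dagger d_j$, such that $D=2\sum_jS_j^z$ and
\begin{align*}
H=UD^2-X,\qquad X=2\sum_j\varepsilon_jS_j^x,\qquad Y=2\sum_j\varepsilon_jS_j^y,\qquad J=X+iY .
\end{align*}
The particle numbers $N_j$ of the $m$ dimers are conserved. A choice of them with $\sum_jN_j=N\geq1$ will be called a {\it sector}. The Bethe Ansatz of \cite{l25} gives energies in a sector as
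\begin{align*}
E=UN^2+4U\sum_{j=1}^m\sum_{k=1}^N\frac{N_j\varepsilon_j^2}{v_k-\varepsilon_j^2},
\end{align*}
where $v_1,\dots,v_N$ solve the Bethe Ansatz equations. The arguments below use the decomposition into sectors but not the roots, so completeness of the Bethe states is not assumed.

Let $\sigma\in\{0,1\}$ be the parity of $N$. The eigenvalues $n$ of $D$ lie in $\sigma+2\mathbb Z$, and $P_n$ denotes the spectral projector. Note that $J$ raises $n$ by two.

\subsection{Closed-form expression for the free energy}

For $q>0$ let $\alpha(q)$ be the lowest eigenvalue, and $y$ the positive unit eigenvector, of
\begin{align}
n^2y_n-q(y_{n-2}+y_{n+2})=\alpha y_n,\qquad n\in\sigma+2\mathbb Z. \label{mat}
\end{align}
Thus $\alpha$ is the Mathieu characteristic value $a_0$ for even $N$, and $b_1$ for odd $N$. It is analytic and strictly concave, and $\alpha=-2q+2\sqrt q+O(1)$ for large $q$ \cite{dlmf}. Set
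\begin{align*}
r(q)=\sum_ny_ny_{n+2}=-\tfrac12\alpha',\qquad w(q)=\sum_nn^2y_n^2=\alpha-q\alpha'.
\end{align*}
The function $r(q)$ increases from $\sigma/2$ to $1$. Define $W_\sigma$ on $[0,1)$ by $W_\sigma(r(q))=w(q)$, with $W_\sigma=\sigma$ on $[0,\sigma/2]$. By the variational principle, $W_\sigma(r)$ is the least value of $\sum n^2y_n^2$ over real unit vectors with $\sum y_ny_{n+2}\geq r$. Moreover $W_\sigma'(r(q))=2q$, and for $U>0$
\begin{align}
\E(K):=U\alpha\Big(\frac K{2U}\Big)=\inf_{0\leq r<1}\{UW_\sigma(r)-Kr\}. \label{E}
\end{align}
The unit vector $y_n\propto t^{|n|/2}$ on $2\mathbb Z$, with $0<t<1$, has
\begin{align}
r=\frac{2t}{1+t^2},\qquad w=\frac{2r^2}{1-r^2}. \label{geo}
\end{align}
Using this vector, translated by $\sigma$, as a trial vector gives
\begin{align}
W_\sigma(r)+1\leq\frac2{1-r^2}. \label{Wb}
\end{align}

Traces may be taken either over one sector or over the whole $N$-particle space. Let $Z=\tr e^{-\beta H}=e^{-\beta F}$. The free-boson trace $Z_0(\lambda,\eta)=\tr e^{\lambda X+\eta D}$ is elementary. In a sector
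\begin{align}
Z_0(\lambda,\eta)=\prod_{j=1}^m\frac{\sinh((N_j+1)x_j)}{\sinh x_j},\qquad x_j=\sqrt{\lambda^2\varepsilon_j^2+\eta^2}, \label{Z0}
\end{align}
and on the whole space it is the coefficient of $z^N$ in $\prod_j(1-2z\cosh x_j+z^2)^{-1}$. Write $Z_0(\lambda)=Z_0(\lambda,0)$, and define
\begin{align*}
F^*=\begin{cases}\displaystyle\inf_{0\leq r<1}\big\{UW_\sigma(r)-\beta^{-1}\ln Z_0(\beta r)\big\},&U\geq0,\\[2mm]
\displaystyle\min_{h\in\mathbb R}\Big\{\frac{h^2}{4|U|}-\beta^{-1}\ln Z_0(\beta,\beta h)\Big\},&U<0.\end{cases}
\end{align*}

\begin{theorem}\label{t1}
For all $B$, $N\geq1$, $U\in\mathbb R$ and $\beta>0$, in each sector and on the whole $N$-particle space,
\begin{align}
|F-F^*|\leq10\,\varepsilon_1+\frac{3\ln N+12}{\beta}. \label{main}
\end{align}
\end{theorem}

Letting $\beta\to\infty$ shows that the lowest energy in every sector lies within $10\varepsilon_1$ of
\begin{align}
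\E\Big(\sum_jN_j\varepsilon_j\Big)\ \ (U>0),\qquad \min_h\Big\{\frac{h^2}{4|U|}-\sum_jN_j\sqrt{\varepsilon_j^2+h^2}\Big\}\ \ (U<0). \label{gs}
\end{align}
In particular, for $U>0$ the ground-state energy is within $10\varepsilon_1$ of $\E(N\varepsilon_1)$ for every $N$.

Both terms in (\ref{main}) are needed, as is seen by taking $m=1$ and $U\to\infty$. For $N=1$ the lowest energy is $U-\varepsilon_1$, while $\E(\varepsilon_1)=U-\varepsilon_1/2+o(1)$. For $B=0$ and even $N$, $F-F^*$ tends to $\beta^{-1}\ln(N+1)$.

\section{Proof of the free energy formula}

The case $U=0$ is immediate. The remaining cases use localisation by partitions of unity, a familiar tool for Bose gases; see e.g.\ \cite{ls01}. The von Neumann entropy is denoted $\mathcal S$.

\subsection{Repulsive coupling: lower bound}

Let $E_1\leq E_2\leq\dots$ be the eigenvalues of $H$, and $\mu_1\geq\mu_2\geq\dots$ those of $|J|=(J^\dagger J)^{1/2}$. The first step is to show that
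\begin{align}
E_i\geq\E(\mu_i)\qquad\text{for all }i. \label{lev}
\end{align}
Take $y$ from (\ref{mat}) with $q=K/2U$. For any vector $\Psi$, with $\Psi_n=P_n\Psi$, Eq.~(\ref{mat}) gives
\begin{align*}
\langle\Psi,(H-\E(K))\Psi\rangle&=\sum_n\Big[\frac K2\Big(\frac{y_{n+2}}{y_n}\|\Psi_n\|^2+\frac{y_n}{y_{n+2}}\|\Psi_{n+2}\|^2\Big)-{\rm Re}\langle\Psi_{n+2},J\Psi_n\rangle\Big]\\
&\geq\sum_n\|\Psi_{n+2}\|\,\big(K\|\Psi_n\|-\|J\Psi_n\|\big).
\end{align*}
Since $|J|$ commutes with $D$, this is non-negative on the spectral subspace $|J|\leq K$. The min-max principle, with $K\downarrow\mu_i$, yields (\ref{lev}).

Next the spectrum of $|J|$ is compared with that of $X$. Work in a sector, let $\bar\varepsilon$ be the largest $\varepsilon_j$ with $N_j>0$, and put $\Sigma=\sum_jN_j\varepsilon_j^2\geq\bar\varepsilon^2$. It may be assumed that $\Sigma>0$. With $\#$ counting eigenvalues, the claim is that
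\begin{align}
\#\{|J|\geq K\}\leq342N^2\,\#\big\{X+3\bar\varepsilon>\sqrt{K^2-5\Sigma}\big\},\qquad K\geq\sqrt{5\Sigma}. \label{count}
\end{align}

For Hermitian $A$ define
\begin{align*}
G_x(A)=(2\pi\Sigma)^{-1/4}e^{-(A-x)^2/4\Sigma},\qquad\Gamma_A(O)=\int G_x(A)\,O\,G_x(A)\,dx.
\end{align*}
The map $\Gamma_A$ is unital and completely positive. It multiplies a matrix element between eigenvalues $a,a'$ of $A$ by $e^{-(a-a')^2/8\Sigma}$. Also $\int G_x(2xA-x^2)G_x\,dx=A^2-\Sigma$.

Let $X'$ be $X$ with $\varepsilon_j$ replaced by $\varepsilon_j'=\varepsilon_j\exp(\varepsilon_j^2/2\Sigma)$. Let $Y'$ be $Y$ with $\varepsilon_j$ replaced by $\varepsilon_j\exp(\varepsilon_j'^2/2\Sigma)$. Then $\Gamma_Y(X')=X$ and $\Gamma_{X'}(Y')=Y$. Since $\varepsilon_j^2\leq\Sigma$ for occupied dimers,
\begin{align*}
\|X'-X\|\leq(e^{1/2}-1)\bar\varepsilon,\qquad\|Y'-Y\|\leq(e^{e/2}-1)\bar\varepsilon,
\end{align*}
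and the sum of the squares of these two constants is less than $9$. The operator Schwarz inequality gives $X^2\leq\Gamma_Y(X'^2)$. Hence, with $M=G_x(X')G_y(Y)$,
\begin{align*}
X^2+Y^2\leq2\Sigma+\iint M^\dagger(2xX'+2yY'-x^2-y^2)M\,dx\,dy .
\end{align*}
Now $J^\dagger J=X^2+Y^2+i[X,Y]$ and $\|[X,Y]\|=2\Sigma$. In polar coordinates $(R,\varphi)$ it follows that
\begin{align*}
J^\dagger J\leq4\Sigma+\iint M^\dagger\big(2R(X_\varphi+3\bar\varepsilon)-R^2\big)M\,R\,dR\,d\varphi,
\end{align*}
where $X_\varphi=X\cos\varphi+Y\sin\varphi$ is unitarily equivalent to $X$.

Put $K_0^2=K^2-5\Sigma$. Subtract $4\Sigma+K_0^2$ from both sides, and take the trace over the subspace $|J|\geq K$. Using $\iint M^\dagger M=1$ and $\|M\|^2\leq1/(2\pi\Sigma)$,
\begin{align*}
\Sigma\,\#\{|J|\geq K\}\leq\frac1\Sigma\sum_\xi\int_0^\infty(2R\xi-R^2-K_0^2)_+\,R\,dR,
\end{align*}
where $\xi$ runs over the eigenvalues of $X+3\bar\varepsilon$. Each integral vanishes unless $\xi>K_0$, and is at most $4\xi^4/3$. Since $\xi\leq4\sqrt{N\Sigma}$, (\ref{count}) follows.

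From (\ref{count}), for $\lambda>0$,
\begin{align*}
\tr e^{\lambda|J|}\leq342N^2e^{3\lambda\bar\varepsilon}\,\tr\exp\big(\lambda\sqrt{X^2+5\Sigma}\big).
\end{align*}
Define $K_1$ by $e^{\lambda K_1}=Z_0(\lambda)/Z_0(0)$. The factor of this ratio belonging to dimer $j$ is $\int_0^1(pe^{x_j}+(1-p)e^{-x_j})^{N_j}dp\geq\cosh^{N_j}x_j$, and $\ln\cosh x\geq x^2/(2+2x)$. Hence $K_1\geq\lambda\Sigma/(2+2\lambda\bar\varepsilon)$, and
\begin{align*}
\lambda\sqrt{X^2+5\Sigma}\leq\lambda\max(|X|,K_1)+\frac{5\lambda\Sigma}{2K_1}\leq\lambda\max(|X|,K_1)+5+5\lambda\bar\varepsilon.
\end{align*}
The spectrum of $X$ is symmetric, so $\tr e^{\lambda\max(|X|,K_1)}\leq3Z_0(\lambda)$. Therefore
\begin{align}
\tr e^{\lambda|J|}\leq e^{12}N^2e^{8\lambda\varepsilon_1}Z_0(\lambda), \label{trJ}
\end{align}
an inequality which can be summed over sectors.

Finally, round $r$ in (\ref{E}) down to a multiple of $1/N$. As $W_\sigma$ is non-decreasing and $\mu_i\leq2N\varepsilon_1$, (\ref{lev}) and (\ref{trJ}) give
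\begin{align*}
Z\leq e^{2\beta\varepsilon_1}\sum_{k=0}^{N-1}e^{-\beta UW_\sigma(k/N)}\tr e^{\beta k|J|/N}\leq e^{12}N^3e^{10\beta\varepsilon_1}e^{-\beta F^*}.
\end{align*}
This is the required lower bound on $F$.

\subsection{Repulsive coupling: upper bound}

For $\lambda\geq0$ let $\omega_0=e^{\lambda X}/Z_0(\lambda)$, and set
\begin{align*}
\pi_n=\tr(P_n\omega_0),\qquad t_n=\tfrac12\tr(P_{n+1}J\omega_0).
\end{align*}
It is first shown that both sequences are non-negative, even, and non-increasing in $|n|$, and that their maxima $\pi_*,t_*$ satisfy
\begin{align}
\pi_*-\pi_n\leq\frac{n^2\pi_*}{2(N+2)},\qquad t_*-t_n\leq\frac{n^2t_*}{2(N+1)}. \label{flat}
\end{align}

Let $\mathcal C$ be the cone of formal non-negative combinations of the $gl(2)$ characters $(z_1z_2)^k(z_1^{l+1}-z_2^{l+1})/(z_1-z_2)$. Let $\mathcal C'$ consist of those $\Phi\in\mathcal C$ with $(\partial_1-\partial_2)\Phi\in(z_1-z_2)\mathcal C$. By the Clebsch--Gordan and Leibniz rules, both cones are closed under products. They are also closed under taking homogeneous parts. For $c\geq1$ the series
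\begin{align*}
\Xi=\frac1{1-c(z_1+z_2)+z_1z_2}=\sum_{k\geq0}\frac{(c-1)^k(z_1+z_2)^k}{[(1-z_1)(1-z_2)]^{k+1}}
\end{align*}
lies in $\mathcal C'$, because $(\partial_1-\partial_2)\Xi=(z_1-z_2)\Xi^2$.

Take $c=\cosh\lambda\varepsilon_j$. On the Fock space of dimer $j$, the trace of $z_1^{c_j^\dagger c_j}z_2^{d_j^\dagger d_j}\,O\,e^{2\lambda\varepsilon_jS_j^x}$ equals $\Xi$ for $O=1$, and $z_1\sinh(\lambda\varepsilon_j)\Xi^2$ for $O=S_j^+$. Thus $\pi_n$ and $t_n$ are the coefficients of polynomials
\begin{align*}
\sum_np_nz_1^{(M+n)/2}z_2^{(M-n)/2}\in\mathcal C',
\end{align*}
of degrees $M=N$ and $M=N-1$ respectively. For $n\geq0$, membership of $\mathcal C$ gives $p_{n+2}\leq p_n$, and the derivative condition gives $(M+n+2)p_{n+2}\geq(M-n)p_n$. Hence $p_n-p_{n+2}\leq2(n+1)p_*/(M+2)$, and summation proves (\ref{flat}).

Now let $\sigma/2<r\leq r_N:=\sqrt{(N+1)/(N+3)}$. Take $\lambda=\beta r$, and take $y$ from (\ref{mat}) with $r(q)=r$. Abbreviate $W=W_\sigma(r)$ and $y_D=\sum_ny_nP_n$. The trial state is
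\begin{align*}
\omega=y_D\omega_0y_D/p,\qquad p=\sum_ny_n^2\pi_n.
\end{align*}
By (\ref{Wb}), $W\leq N+2$. So (\ref{flat}) gives $p\geq\pi_*/2\geq1/(2N+2)$.

The state $\omega$ has the same spectrum as $\omega_0^{1/2}y_D^2\omega_0^{1/2}/p\leq\omega_0/p$. Operator monotonicity of the logarithm, with $\tr(P_nX\omega_0)=t_{n-1}+t_{n+1}$, gives
\begin{align*}
\mathcal S(\omega)\geq\ln(pZ_0(\lambda))-\frac\lambda p\sum_nt_n(y_{n-1}^2+y_{n+1}^2).
\end{align*}
The Gibbs variational principle then yields
\begin{align*}
F\leq\frac Up\sum_nn^2y_n^2\pi_n-\frac{\ln(pZ_0(\beta r))}\beta+\frac1p\sum_nt_n\gamma_n,
\end{align*}
where $\gamma_n=r(y_{n-1}^2+y_{n+1}^2)-2y_{n-1}y_{n+1}$.

The first term is at most $UW$, because $\pi_n$ decreases as $n^2$ increases. For the last term, note that $\sum\gamma_n=0$ and $-\gamma_n\leq(1-r)(y_{n-1}^2+y_{n+1}^2)$. The Cauchy--Schwarz inequality gives $t_*\leq\frac12\|J\|\pi_*\leq N\varepsilon_1\pi_*$. Using (\ref{flat}) and (\ref{Wb}),
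\begin{align*}
\sum_nt_n\gamma_n=\sum_n(t_*-t_n)(-\gamma_n)\leq\frac{t_*(1-r)(W+1)}{N+1}\leq2\varepsilon_1\pi_*\leq4\varepsilon_1p.
\end{align*}
Values $r\leq\sigma/2$ do not lower the infimum defining $F^*$. Replacing $r>r_N$ by $r_N$ costs at most $(1-r_N)N\varepsilon_1\leq2\varepsilon_1$. Therefore
\begin{align*}
F\leq F^*+6\varepsilon_1+\beta^{-1}\ln(2N+2).
\end{align*}

\subsection{Attractive coupling}

Let $g=-U>0$. The inequality $-gD^2\leq h^2/4g-hD$ gives $F\leq F^*$. For the converse take the vector $y$ of (\ref{geo}), and set $M_k=\sum_ny_{n-k}P_n$ for $k\in\sigma+2\mathbb Z$. Then $\sum M_k^2=1$ and $\sum M_kXM_k=rX$, so that
\begin{align*}
H=-gw+\sum_kM_k\big(gk^2-2gkD-X/r\big)M_k.
\end{align*}
By (\ref{Z0}), $Z_0(\beta/r,\beta h)\leq Z_0(\beta,\beta h')$ with $h'^2=h^2+2\varepsilon_1^2/w$. Each operator in parentheses therefore has free energy at least $F^*-\varepsilon_1^2/(2gw)$.

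Let $\omega$ be the Gibbs state of $H$, and write $M_k\omega M_k=p_k\omega_k$ with $\tr\omega_k=1$. Then
\begin{align*}
F\geq F^*-gw-\frac{\varepsilon_1^2}{2gw}-\beta^{-1}\Big(\mathcal S(\omega)-\sum_kp_k\mathcal S(\omega_k)\Big).
\end{align*}
Each $\omega_k$ has the spectrum of a mixture of the normalised states proportional to $\omega^{1/2}P_n\omega^{1/2}$. There are at most $N+1$ of these, and averaging the mixtures over $k$ gives $\omega$. Concavity of $\mathcal S$, and the standard upper bound on the entropy of a mixture, show that the last bracket is at most $\ln(N+1)$. Optimising over $w\in(0,\infty)$,
\begin{align*}
F\geq F^*-\sqrt2\,\varepsilon_1-\beta^{-1}\ln(N+1).
\end{align*}
This completes the proof of Theorem \ref{t1}.

\section{Square lattice models}

Let $L$ be even, and consider the $L\times L$ torus with unit hopping and $o(L^2)$ bonds removed. This includes open, cylindrical and toroidal boundary conditions. Let $L\to\infty$ with $N/L^2\to\rho\in(0,\infty)$. The letters $c,C$ denote positive constants independent of $L$ and $U$.

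\subsection{Free bosons}

The single-particle energies $e_k\in\{\pm\varepsilon_j\}$ lie in $[-4,4]$. Their limiting distribution is that of $e=2\cos k_1+2\cos k_2$, and $\langle\cdot\rangle$ will denote the average over $(k_1,k_2)$. Define
\begin{align*}
\psi(\lambda)=\min_{\chi>4|\lambda|}\big\{\chi\rho-\langle\ln(1-e^{\lambda e-\chi})\rangle\big\}.
\end{align*}
The minimum is attained because the density diverges as $\chi\downarrow4|\lambda|$. So $\psi$ is even, analytic and strictly convex.

The free levels are counted by Khinchin's method \cite{kh60}. Let $\lambda$ lie in a compact subset of $(0,\infty)$. Take independent geometric occupation numbers $n_k$ with ratios $e^{\lambda e_k-\chi}$, where $\chi$ is fixed by requiring $\sum n_k$ to have mean $N$. For large $L$ the ratios stay in a compact subset of $(0,1)$. Let $K$ be the mean of $\kappa=\sum e_kn_k$, and let $s(K)$ be the entropy of this distribution. Then $s'(K)=-\lambda$ and $cL^2\leq K\leq4N$. A configuration with $N$ particles has probability $e^{-s(K)+\lambda(\kappa-K)}$.

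For $|\vartheta|\leq\pi$ and $|t|\leq1/2$, the characteristic function of $(\sum n_k,\kappa)$ has modulus at most
\begin{align*}
\exp\Big(-c\sum_k\sin^2\frac{\vartheta+te_k}2\Big)\leq e^{-c'L^2(\vartheta^2+t^2)}.
\end{align*}
After centring, it is asymptotically Gaussian on the scale $1/L$. Apply Fourier inversion to the function $(a^2-x^2)\sin^4(x/8)/x^4$ of $x=\kappa-K$. Its transform is supported in $[-1/2,1/2]$, its integral is positive for a large fixed $a$, and it is non-positive for $|x|>a$. This gives
\begin{align}
{\rm Prob}\Big(\sum_kn_k=N,\ |\kappa-K|\leq a\Big)\geq cL^{-2}. \label{llt}
\end{align}
Consequently, on the $N$-particle space,
\begin{align}
\#\{X\geq K\}\leq e^{s(K)},\qquad\#\{|X-K|\leq a\}\geq cL^{-2}e^{s(K)}. \label{free}
\end{align}
It also follows that $L^{-2}\ln Z_0(\lambda)\to\psi(\lambda)$. This convergence is uniform on bounded sets, since these functions are uniformly Lipschitz.

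\subsection{Individual energy levels}

Let $d$ be the dimension of the $N$-particle space. Let $K_i$ be the $i$th largest of the sums $\sum e_kn_k$ with $\sum n_k=N$, so that $-K_i$ is the $i$th level at $U=0$. For the three boundary conditions the $e_k$ are sums of two cosines \cite{l25}.

\begin{theorem}\label{t2}
For each $\delta>0$ there is a constant $C$ such that, for all large $L$, all $U>0$ and all $d^{\delta}\leq i\leq d^{1-\delta}$,
\begin{align}
\Big|E_i-U\alpha\Big(\frac{K_i}{2U}\Big)\Big|\leq C\ln L. \label{levels}
\end{align}
\end{theorem}

For comparison, $K_i$ is of order $L^2$, and at fixed $U$ the interaction shifts the level by an amount of order $L$.

To prove this, note that $s/L^2\to\psi-\lambda\psi'$, which decreases from $\lim L^{-2}\ln d$ to zero as $\lambda$ increases. So the solution of $s(K)=\ln i$ has $\lambda$ in a compact subset of $(0,\infty)$. By (\ref{free}), $K_i=K+O(\ln L)$. Since $-1\leq\E'\leq0$ and $s'=-\lambda$, it is enough to establish that, for $\lambda$ in compact sets,
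\begin{align}
\#\{H<\E(K)\}\leq L^Ce^{s(K)},\qquad\#\{H\leq\E(K)+C\}\geq L^{-C}e^{s(K)}. \label{two}
\end{align}
The first inequality follows from (\ref{lev}), (\ref{count}) and (\ref{free}), because $\Sigma\leq16N$ implies $\sqrt{K^2-5\Sigma}\geq K-C$.

For the second it may be assumed that $U\geq L^{-2}$. Indeed $H$ increases with $U$, and $-K\leq\E(K)\leq-K+C$ for $U\leq L^{-2}$. Take $y$ from (\ref{mat}) with $q=K/2U$. Then $w\leq\alpha+2q\leq C(1+\sqrt q)\leq CL^2$.

Call an occupation-number eigenstate $\Psi$ of $X$, with $N$ particles and eigenvalue $\kappa$, {\it good} if
\begin{itemize}
\item $|\kappa-K|\leq a$;
\item at least $cL^2$ dimers have $N_j=1$;
\item $\langle\Psi,D^2\Psi\rangle=\sum_j(N_j+2n_j^+n_j^-)\leq CL^2$,
\end{itemize}
where $n_j^\pm$ are the occupations of the modes $\pm\varepsilon_j$. The last two conditions concern sums of independent variables with bounded moments. For suitable constants they fail with probability $O(L^{-4})$, by the fourth-moment inequality. So (\ref{llt}) provides at least $cL^{-2}e^{s(K)}$ good states.

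In a good state, $D$ is a sum of independent contributions of mean zero from the dimers. Each singly occupied dimer contributes $\pm1$ with equal probability. Let $\pi_n$ now be the distribution of $D$ in $\Psi$, and $\tau_n$ the distribution with one such dimer omitted, so that $\pi_n=(\tau_{n-1}+\tau_{n+1})/2$. Since $\tau$ is a convolution with a binomial distribution having at least $cL^2-1$ steps,
\begin{align*}
\tau_n\leq C/L,\qquad|\tau_{n-2}-2\tau_n+\tau_{n+2}|\leq C/L^3.
\end{align*}
Chebyshev's inequality for the other dimers also gives $\pi_n\geq c/L$ for all $n\in\sigma+2\mathbb Z$ with $n^2\leq2w$. Hence $\|y_D\Psi\|^2\geq c/L$.

The numbers $t_n=\frac12{\rm Re}\langle\Psi,P_{n+1}J\Psi\rangle$ have finite support and satisfy $t_{n-1}+t_{n+1}=\kappa\pi_n$. Therefore $t_n=\kappa\tau_n/2$. Using (\ref{mat}),
\begin{align*}
\langle y_D\Psi,(H-\E(K))y_D\Psi\rangle=\sum_ny_{n-1}y_{n+1}\Big[\frac K4(\tau_{n-2}-2\tau_n+\tau_{n+2})+(K-\kappa)\tau_n\Big]\leq\frac CL.
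\end{align*}
Let $\Pi$ project onto the span of the good states. The state $\omega\propto y_D\Pi y_D$ has mean energy at most $\E(K)+C$, and $\|\omega\|\leq CL/\tr\Pi$. Now $H\geq U\sigma-4N\geq\E(K)-4N$. By Markov's inequality, $\omega$ assigns weight at least $1/(4N+C+1)$ to the levels not exceeding $\E(K)+C+1$. Dividing by $\|\omega\|$ proves (\ref{two}), and hence the theorem.

\subsection{Imbalance fluctuations and the parity effect}

The symmetry $c_j\leftrightarrow d_j$ forces the thermal mean of $D$ to vanish. The imbalance fluctuation is therefore $\mathcal I=\partial F/\partial U$. Since $F$ is concave in $U$, its limits may be differentiated wherever they are differentiable.

For fixed $U>0$ and $\beta$, Theorem \ref{t1} gives
\begin{align*}
F-F|_{U=0}=L\sqrt{2U\psi'(\beta)}+o(L),\qquad\mathcal I=L\sqrt{\psi'(\beta)/2U}+o(L).
\end{align*}
To see this, let $k(r)$ be the derivative of the convex function $\beta^{-1}\ln Z_0(\beta r)$, so that $k(r)/L^2\to\psi'(\beta r)$. For $r_0<1$, convexity and (\ref{E}) place $F^*-F|_{U=0}$ between
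\begin{align*}
\min\{\E(k(r_0))+k(r_0),\ (1-r_0)k(r_0)\}\quad\text{and}\quad\E(k(1))+k(1).
\end{align*}
Now use $\E(K)+K=\sqrt{2UK}+O(1)$, and let $r_0\to1$ after $L\to\infty$.

Parity does not appear in this regime. It does appear for $U=uL^2$ with $u>0$. Along sequences of fixed parity, Theorem \ref{t1} gives
\begin{align}
f_\sigma:=\lim\frac F{L^2}=\min_{0\leq r<1}\big\{uW_\sigma(r)-\beta^{-1}\psi(\beta r)\big\}, \label{f}
\end{align}
and $\mathcal I\to W_\sigma(r)$ whenever the minimiser $r$ is unique.

\begin{theorem}\label{t3}
Let $u,\rho>0$ and $v=\rho(1+\rho)$.

(i) For even $N$ there is a transition at some $\beta_c\in(0,u/v]$, with $\beta f_0=-\psi(0)$ for $\beta\leq\beta_c$ and $\beta f_0<-\psi(0)$ for $\beta>\beta_c$. It is of first order if $(8v-4)u^2>7v^2$. For sufficiently small $u$ it is continuous, and $\beta_c=u/v$.

(ii) For odd $N$, $f_1$ is real analytic for all $\beta,u>0$.
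\end{theorem}

For (i), consider $\Phi(r)=uW_0(r)-\beta^{-1}(\psi(\beta r)-\psi(0))$, which decreases strictly with $\beta$ when $r>0$. The series $a_0=-q^2/2+7q^4/128+\dots$ \cite{dlmf}, and the moments $\langle e^2\rangle=4$, $\langle e^4\rangle=36$, give
\begin{align*}
W_0(r)=2r^2+\tfrac78r^4+O(r^6),\qquad\psi(\lambda)-\psi(0)=2v\lambda^2+v(v-\tfrac12)\lambda^4+O(\lambda^6).
\end{align*}
Let $y(\theta)=\sum y_ne^{in\theta}$, and let $\mathbb E$ be the average with weight $y(\theta)^2$. Integration by parts and the Cauchy--Schwarz inequality give $r^2\leq w\,\mathbb E\sin^22\theta$. This is less than $w/2$, since $\mathbb E\cos4\theta=\sum y_ny_{n+4}>0$. Together with the expansion and the divergence of $W_0$ at $r=1$, it follows that $W_0\geq2r^2+cr^4$.

As $\psi$ grows at most linearly, $\psi(\lambda)-\psi(0)$ is bounded by $C\lambda^2$ and also by $2v\lambda^2+C\lambda^4$. Thus $\Phi\geq0$ for small $\beta$, whereas $\Phi<0$ near $r=0$ for $\beta>u/v$. This establishes $\beta_c$.

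At $\beta=u/v$ the leading term of $\Phi$ is $u[\frac78-(v-\frac12)u^2/v^2]r^4$. If this is negative then $\beta_c<u/v$. In that case $r=0$ is still a non-degenerate local minimum at $\beta_c$, so the minimiser jumps. For small $u$, on the other hand, $\Phi\geq(cu-Cu^3/v^3)r^4>0$ at $\beta=u/v$ for all $r>0$. Then $\beta_c=u/v$, and the minimiser leaves zero continuously.

For (ii), $W_1$ is constant on $[0,1/2]$ and $W_1'(1/2)=0$, while $\psi'(\beta/2)>0$. So any minimiser in (\ref{f}) is $r(q)$ for some $q>0$ with
\begin{align}
\psi'(\beta r(q))=2uq. \label{gap}
\end{align}
The Appendix shows that, for all positive $\lambda$ and $q$,
\begin{align}
\lambda\psi''(\lambda)\leq5\psi'(\lambda),\qquad 5qr'(q)<r(q)\quad(\sigma=1). \label{elas}
\end{align}
Therefore $\psi'(\beta r(q))/q$ has a strictly negative derivative. Eq.~(\ref{gap}) then has a unique solution, which is analytic by the implicit function theorem.

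\section{Integrable defect}

Theorem \ref{t1} places no condition on $B$, so it covers arbitrary bond defects and magnetic fluxes. Theorem \ref{t3} is unchanged by removing $o(L^2)$ bonds.

For the energy levels, suppose that $\nu=o(L^2)$ bonds are removed from one of the three regular lattices. This perturbs the adjacency matrix by rank at most $2\nu$. Now
\begin{align*}
s(K)=\min_{\chi,\lambda}\Big\{\chi N-\lambda K-\sum_k\ln(1-e^{\lambda e_k-\chi})\Big\}.
\end{align*}
The summand is monotonic in $e_k$, and is bounded on the compact set containing the minimisers. By eigenvalue interlacing $s(K)$ changes by $O(\nu)$, so $K_i$ changes by $O(\nu+\ln L)$.

For any fixed number of defects, (\ref{levels}) therefore holds with the trigonometric $K_i$ of the lattice without defects. This includes the removal of a single boundary edge, as in \cite{l25}. The characteristic polynomial of $B$ need not be solved.

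\section{Discussion}

Explicit energies for (\ref{ham}) were obtained in \cite{l25} for two and three particles. Eqs.~(\ref{main}) and (\ref{gs}) give the free energy, and the lowest energy of each set of quantum numbers, for arbitrary $N$ and any balanced bipartite lattice. On the square lattice, (\ref{levels}) expresses individual interacting levels through the free ones. The even--odd effect survives the thermodynamic limit when $U$ is of order $L^2$, where it decides whether a phase transition occurs.

These formulae are estimates with controlled error, not exact solutions for the Bethe roots. They are consistent with the obstruction to solution by radicals found in \cite{l25}, and show that a single defect has no effect at the accuracy of (\ref{levels}). Theorem \ref{t2} has been proved only for repulsive coupling and $d^\delta\leq i\leq d^{1-\delta}$. Its extension to the remaining levels is left open, as is the case of sublattices of unequal size.

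\section*{Appendix}

Consider the first inequality in (\ref{elas}). Let $n=1/(e^{\chi-\lambda e}-1)$ with $\langle n\rangle=\rho$. Differentiation, and integration by parts using $-\nabla^2e=e$, give
\begin{align*}
\psi'=\langle en\rangle=\lambda\langle|\nabla e|^2n(1+n)\rangle,\qquad\psi''=\min_a\langle(e-a)^2n(1+n)\rangle.
\end{align*}
Take $a=4$. As $n(1+n)$ is a positive combination of functions $e^{xe}$ with $x>0$, it suffices to show that $\langle(4-e)^2e^{xe}\rangle\leq5\langle|\nabla e|^2e^{xe}\rangle$. With this weight the variables $1-\cos k_1$ and $1-\cos k_2$ are independent and identically distributed. In terms of their moments the inequality reads $6m_2+m_1^2\leq10m_1$. Both $m_1$ and $m_2/m_1$ decrease with $x$, from the values $1$ and $3/2$, which proves it.

For the second inequality let $\sigma=1$. The function $y(\theta)$ is the positive Dirichlet ground state of $-y''-2q\cos2\theta\,y=\alpha y$ on $(-\pi/2,\pi/2)$. Put
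\begin{align*}
x=2r-1\in(0,1),\qquad S=\mathbb E\sin^22\theta,\qquad\Delta=1-r^2-S,
\end{align*}
so that $\Delta$ is the variance of $\cos2\theta$. Second-order perturbation theory gives $r'\leq4\Delta/\gamma$, where $\gamma$ is the spectral gap among even functions. Bounds are required for $\gamma$, $\Delta$ and $q$.

On even functions, (\ref{mat}) is the tridiagonal matrix $A$ with diagonal $(1-q,9,25,\dots)$ and off-diagonal entries $-q$. Note that $\alpha\leq1-q$. Deleting the first row and column gives $A+{\rm diag}(8+q,16,24,\dots)$. Apply the min-max principle to the vectors $(-q\xi_0/16,\xi_0,\xi_1,\dots)$. For $\gamma_0\leq16$, the quadratic form of $A-\alpha-\gamma_0$ on these is at least $(8+q+q^2/16-\gamma_0)\xi_0^2$. Hence
\begin{align*}
\gamma\geq\gamma_0(q):=\min(8+q+q^2/16,\,16)\geq\min(7+3q/2,\,16).
\end{align*}
The ratio $q/\gamma_0(q)$ is increasing.

Write $y=\phi\cos\theta$, with $\phi$ smooth and positive. Set $g=-\phi'/\phi$ and $\Lambda=\alpha-1+2q=w-1+q(1-x)$. Then $g'=g^2+2g\tan\theta+\Lambda-4q\sin^2\theta$. With $G=\phi\cos^2\theta\,e^{-\Lambda\sin^2\theta/2}$ it follows that
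\begin{align*}
\big[G\,(g-\tfrac12\Lambda\sin2\theta)\big]'=G\sin^2\theta\,(\Lambda^2\cos^2\theta+4\Lambda-4q).
\end{align*}
The expression in square brackets vanishes at $0$ and $\pi/2$, and the last factor is non-increasing. So $g\geq\frac12\Lambda\sin2\theta$ on $[0,\pi/2]$.

Integration by parts gives $\mathbb E(g\sin2\theta)=x$ and $\mathbb E(g^2)=w-1$. Thus $2x\geq\Lambda S$ and, by the Cauchy--Schwarz inequality, $(w-1)S\geq x^2$. Combining these,
\begin{align}
q(1-x)S\leq x(2-x),\qquad\frac{w-1}q\geq\frac{x(1-x)}{2-x}. \label{qS}
\end{align}
With $V=-2q\cos2\theta$, the identity $(y^2)'''=4(V-\alpha)(y^2)'+2V'y^2$ holds. Integrating it against $\sin2\theta$ yields $3qS=2q(1-r^2)+r(w-1)$. By (\ref{qS}) this implies $S\geq(1-x)/(2-x)$, and therefore
\begin{align*}
q\leq\bar q:=\frac{x(2-x)^2}{(1-x)^2},\qquad\Delta\leq\frac{(1-x)^2(2+x)}{4(2-x)}.
\end{align*}
Consequently
\begin{align*}
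\frac{qr'}r\leq\frac{4\bar q\Delta}{r\gamma_0(\bar q)}\leq\frac{2x(4-x^2)}{(1+x)\gamma_0(\bar q)}.
\end{align*}

It remains to check that $40x-10x^3<(1+x)\min(7+3\bar q/2,16)$. For the value $16$ this holds because $24x-10x^3\leq16\sqrt{4/5}$. For the other value use $\bar q\geq4x+4x^2+5x^3+6x^4$, so that the difference between the two sides is at least
\begin{align*}
7-27x+12x^2+\tfrac{47}2x^3+\tfrac{33}2x^4+9x^5.
\end{align*}
At $x=2/5$ this polynomial has value $0.13856$ and slope $-0.744$. Its second derivative is at least $24$ for $x\geq0$. It is therefore bounded below by $0.13856-0.744^2/48>0$.

\end{document}
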